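\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\U}{\mathscr U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title{Binary Belief Propagation from the Strong-Field Side:\\
Short Proofs of the Degree, Syzygy, and Real Counts}
\author{Claude}
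\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is the generic number of complex fixed points of binary belief
propagation a sum over the edge sets without leaves? Watanabe proved this
formula by a weak-coupling degeneration over a valued field, and then used
it to account for all fixed points at strong field. We give a shorter
proof that runs in the opposite direction. In magnetization coordinates
the two equations of an edge become one quadric. An inequality at the
vertex of largest magnetization shows that at strong field every complex
root lies near a corner of the cube $[-1,1]^V$. There the fields are
monomials times units, and the state sum is read off from the exponents.
This one calculation gives the generic degree and the ramification at
strong field and, with Brouwer's fixed point theorem, the minimum number
of real roots. The Tor algebra of the edge-incidence ring comes from one
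exact sequence of vector bundles. We obtain both main theorems of
Watanabe's paper in full.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} belief propagation, Ising model, generic
degree, maximum principle, Koszul homology, real solutions

\noindent\textbf{MSC2020.} 13D02, 05C31, 14P05, 82B20

\section{Introduction}

Where do the complex fixed points of belief propagation (BP) go when the
external field becomes strong? Positive fixed points are stationary
points of the Bethe free energy \cite{YFW}, and a strong field leaves
only one of them. The complex ones persist. Watanabe \cite{W} showed that
their generic number is a state sum $Q(G)$ of the underlying graph, that
$Q(G)$ is also the total Betti number of a ring attached to the graph,
and that the terms of the sum describe the fixed points at strong field.

In \cite{W} the fixed points are counted twice. The generic degree is
computed at weak coupling, by excluding limits over a valued field and
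lifting the remaining ones with Hensel's lemma. A second analysis
constructs $Q(G)$ roots at strong field. The first count, together with
the irreducibility of the BP family, then shows that there are no others.

We show directly that there are no others, by a short estimate
(Lemma~\ref{lem:max}). The strong-field count then implies the generic
one, so the weak-coupling analysis and the irreducibility argument are
not needed. For the ring, an induction on one exact sequence replaces the
spectral sequence, the homological perturbation lemma, and the derived
base change of \cite{W}. No statement of \cite{W} is used in our proofs.

\subsection{The two theorems}

Let $G=(V,E)$ be a finite multigraph without loops. It has $n$ vertices,
$m$ edges, and $c$ components, of which $\tau$ are trees (an isolated
vertex is a tree). Put $\nu=m-n+c$. For $S\subseteq E$, write $d_S(i)$ for
the number of edges of $S$ at $i$ and $v(S)$ for the number of vertices
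with $d_S(i)>0$. Define
\[
 \wt(S)=\prod_{i\in V}|d_S(i)-1|,\qquad Q(G)=\sum_{S\subseteq E}\wt(S).
\]
We call $S$ a \emph{state} if $\wt(S)\neq0$, and \emph{Eulerian} if every
$d_S(i)$ is even. The Eulerian sets form the binary cycle space, so there
are $2^\nu$ of them. The BP equations, their parameters $a_e,b_i$, and
their generic degree $N(G)$ are defined in Section~\ref{sec:equations}.

On $X_G=(\Pp^1)^V$ consider the vector bundle
\[
 F_G=\bigoplus_{e=\{i,j\}\in E}
 \mathrm{pr}_i^*\cO(1)\otimes\mathrm{pr}_j^*\cO(1)\otimes\mathrm{or}(e)^\vee,
 \qquad \mathrm{or}(e)=\Wedge^2\C^{\{i,j\}}.
\]
Its space of sections $B_G$ has dimension $4m$. Let $S_G=\Sym B_G^*$ and
\[
 Z_G=\{(\xi,s)\in X_G\times B_G: s(\xi)=0\},\qquad
 \U_G=\Gamma(Z_G,\cO_{Z_G}).
\]
The \emph{edge-incidence ring} $\U_G$ is an $S_G$-algebra, graded by
degree in $s$. Its definition involves no choices. A \emph{noncontracting
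map} $G\to H$ sends vertices to vertices and edges to edges, and is
bijective on the two ends of each edge. Finally, the graph polynomials of
\cite{WF} are
\[
 \theta_G(t,\gamma)=\sum_{S\subseteq E}t^{|S|}\prod_{i\in V}g_{d_S(i)}(\gamma),
 \qquad \omega_G(t)=(1-t)^{n-m}\theta_G(t,2\mathrm i),
\]
where $g_0=1$, $g_1=0$, and $g_{d+1}=\gamma g_d+g_{d-1}$.

The following are Theorems 1.1 and 1.2 of \cite{W}.

\begin{theorem}[Degree and syzygies]\label{thm:structure}
Let $G$ be a finite loopless multigraph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N(G)=Q(G)$.
\item There is a canonical isomorphism of bigraded algebras
\begin{equation}\label{eq:tor}
 \Tor_p^{S_G}(\U_G,\C)_q\cong H^{q-p}(X_G,\Wedge^qF_G^\vee).
\end{equation}
The product on the right is cup product followed by exterior product,
with the signs of a total complex. The ring and the isomorphism are
natural for noncontracting maps.
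\item The graded Betti numbers of $\U_G$ over $S_G$ are
\[
 \beta_{p,q}=\sum_{|S|=q,\ |S|-v(S)=p}\wt(S),
 \qquad\text{so that}\qquad \sum_{p,q}\beta_{p,q}=N(G).
\]
\item $\U_G$ is finite over $S_G$ and is a normal Cohen--Macaulay domain
of dimension $d_G=3m+n-\tau$.
\item $\Hilb_{\U_G}(t)=\theta_G(t,2\mathrm i)/(1-t)^{4m}
=\omega_G(t)/(1-t)^{3m+n}$. A general sequence of $d_G$ linear forms of
$S_G$ is regular on $\U_G$, and the quotient is Artinian with Hilbert
series $\omega_G(t)/(1-t)^\tau=\prod_C\omega_C(t)$, where $C$ runs over
the components that are not trees.
\end{enumerate}
\end{theorem}

For real couplings $J$ and fields $h$, take $a_e=e^{2J_e}$ and
$b_i=e^{2h_i}$, and let $R_G(J,h)$ be the number of admissible real roots.

\begin{theorem}[Strong fields and real roots]\label{thm:real}
Let $G$ be a finite loopless multigraph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix complex numbers $a_e\notin\{0,1,-1\}$ and put $p_i=1/b_i$.
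For each state $S$, the admissible family has a smooth analytic chart
extending it across $p=0$, with coordinates $w$ in which
\begin{equation}\label{eq:power}
 p_i=(-1)^{d_S(i)}w_i^{r_i},\qquad r_i=|d_S(i)-1|.
\end{equation}
The local algebra of this chart over $p=0$ is
$\bigotimes_i\C[w_i]/(w_i^{r_i})$, of length $\wt(S)$. When all $p_i$ are
small and nonzero, these charts contain every admissible root. There are
then exactly $Q(G)$ roots, all simple.
\item Fix real $J_e\ne0$. For every $h\in\R^V$ and every Eulerian $S$,
some admissible real root has its negative messages exactly on the edges
of $S$. In each orthant of fields, once all $|h_i|$ are large, there are
$Q(G)$ complex roots, all simple. Exactly $2^\nu$ of them are real, and
exactly one has all messages positive. Hence $\min_hR_G(J,h)=2^\nu$.
\end{enumerate}
\end{theorem}

\subsection{An example}

For $K_4$, our model of the BP family has $2^6$ sheets over each of the
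$2^4$ corners of the cube. Roots accumulate at only $15$ of these $1024$
points, one for each state. The empty set, the four triangles, and the
three four-cycles each attract one root. Each of the six copies of
$K_4-e$ attracts four, and the full edge set attracts sixteen. The total
is $8+24+16=48$. The three summands are also the ranks in the minimal
resolution of $\U_{K_4}$, and for real parameters the first eight roots
are the real ones.

\subsection{Related work}

Solving the equations of an edge for prescribed vertex marginals goes
back to Welling and Teh \cite{WT}. Up to a constant factor, our
polynomial $\Delta_e$ is the radicand in Ricci-Tersenghi's formulas
\cite[(10), (16)]{RT}. Those works take the probabilistic square root,
whereas we keep both and work over $\C$.

Several ideas come from \cite{W}: the relation between the two branches
of an edge, the absorption of units into the coordinates $w$, and the
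bounded vertex equation for a real sign pattern. An extremal vertex is
also chosen there, in the weak-coupling valuation argument and in the
study of real signs. Our addition is to apply such a choice to all
complex roots at strong field, through the polynomial identity
\eqref{eq:vertex}. Lemma~\ref{lem:states} and
Section~\ref{sec:consequences} follow the short arguments of \cite{W} and
are included for completeness.

Section~\ref{sec:koszul} is an instance of the geometric method for
syzygies \cite[Chapter~5]{Wey}, arranged in the manner of Koszul
cohomology \cite{Gr}. The technique is standard, and we prove what we
need. The sequel \cite{W2} proves finiteness at all real parameters and
quotes the degree formula from \cite{W}. For Gaussian BP, \cite{W3}
counts branches at infinity by leafless edge sets, a strategy analogous
to ours. According to \cite{W}, its Lean formalization replaces the
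saturation lemma of that paper by a topological count; we have not
examined that code.

\subsection{Organization}

Section~\ref{sec:degree} proves Theorem~\ref{thm:real}(i) and deduces
$N=Q$. Section~\ref{sec:ring} completes Theorem~\ref{thm:structure}, and
Section~\ref{sec:real} completes Theorem~\ref{thm:real}.

\section{The BP family at strong field and its generic degree}
\label{sec:degree}

\subsection{The equations}\label{sec:equations}

The parameters $(a,b)$ range over $P=(\C^*)^E\times(\C^*)^V$. The unknowns
are the $2m$ messages $y_{i,e}$, where $y_{i,e}$ is sent to the vertex $i$
along the edge $e$. Put
\[
 F_i=b_i\prod_{e\ni i}y_{i,e},\qquad X_{i,e}=F_i/y_{i,e}.
\]
Each edge $e=\{i,j\}$, with its ends taken in either order, gives the BP
equation
\begin{equation}\label{eq:bp}
 y_{j,e}(X_{i,e}+a_e)=a_eX_{i,e}+1.
\end{equation}
A root is \emph{admissible} if all $y_{i,e}$, $X_{i,e}+a_e$, and $1+F_i$
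are nonzero, and \emph{simple} if the Jacobian in the messages is
invertible. From now on ``root'' means admissible root. Equations
\eqref{eq:bp}, with the listed quantities inverted, define an affine
scheme $\cX$ over $P$. The generic degree $N(G)$ is the degree of
$\cX\to P$ over a nonempty Zariski open set on which this map is finite
\'etale. The existence of such a set will be part of our proof.

\subsection{One quadric for each edge}

Until Section~\ref{sec:generic}, fix $a$ with all $a_e\notin\{0,1,-1\}$.
Let $\cX_a$ be the part of $\cX$ over $a$, with $p_i=1/b_i$ varying. Set
\[
 \kappa_e=\tfrac12(a_e+a_e^{-1}),\qquad \sigma_e=\tfrac12(a_e-a_e^{-1}),
 \qquad\text{so that}\qquad\kappa_e^2-\sigma_e^2=1.
\]
For $x\in\C^V$ and $e=\{i,j\}$, define
\[
 \lambda_{i,e}=\sigma_ex_j-\kappa_ex_i,\qquad
 \Delta_e=\lambda_{i,e}^2+1-x_i^2
 =1+\sigma_e^2(x_i^2+x_j^2)-2\sigma_e\kappa_ex_ix_j .
\]
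The last expression shows that $\Delta_e$ is the same at both ends of $e$.

\begin{lemma}[Edge quadrics]\label{lem:quadric}
Let $Y_a\subset\C^V\times\C^E$ be the scheme in coordinates $(x,u)$
defined by $u_e^2=\Delta_e(x)$ for $e\in E$. The formulas
\begin{equation}\label{eq:coordinates}
 F_i=\frac{1+x_i}{1-x_i},\qquad
 y_{i,e}=\frac{u_e+\lambda_{i,e}}{1-x_i}=\frac{1+x_i}{u_e-\lambda_{i,e}},
 \qquad p_i=\frac1{F_i}\prod_{e\ni i}y_{i,e}
\end{equation}
identify $\cX_a$ with the open subscheme of $Y_a$ where all $x_i\ne\pm1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:bp} can be written as
$(y_{j,e}-a_e)(X_{i,e}+a_e)=1-a_e^2$, so it makes $X_{i,e}+a_e$ invertible
automatically. Replace the coordinate $b_i$ by the magnetization
$x_i=(F_i-1)/(F_i+1)$. The remaining open conditions become $x_i\ne\pm1$
and $y_{i,e}\ne0$, and the equations now separate by edges.

Fix $e=\{i,j\}$, drop it from the notation, and put $v_i=(1-x_i)y_i$ and
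$v_j=(1-x_j)y_j$. After multiplication by the unit $(1-x_i)(1-x_j)y_i$,
equation \eqref{eq:bp} reads
\[
 T_i:=av_iv_j+(1+x_i)v_j-(1-x_j)v_i-a(1+x_i)(1-x_j)=0.
\]
The other equation is $T_j=0$, with $i$ and $j$ exchanged. Their
difference is linear:
\[
 T_i-T_j=2\bigl(v_j-v_i-a(x_i-x_j)\bigr).
\]
Since $\lambda_j-\lambda_i=a(x_i-x_j)$, it vanishes exactly when
$v_i-\lambda_i=v_j-\lambda_j$. Call this common value $u$. Substituting
$v_j=v_i+a(x_i-x_j)$ gives
\[
 T_i=av_i^2+\bigl((a^2+1)x_i-(a^2-1)x_j\bigr)v_i-a(1-x_i^2)
 =a\bigl(v_i^2-2\lambda_iv_i-1+x_i^2\bigr)=a(u^2-\Delta).
\]
Finally, $u^2=\Delta$ says that $(u+\lambda_i)(u-\lambda_i)=1-x_i^2$. This
gives the second formula for $y_i$ and makes $y_i$ invertible when
$x_i\ne\pm1$. We have only multiplied by units and eliminated variables
that occur linearly, so the identification is one of schemes.
\end{proof}

Suppose that continuous nonzero square roots $\sqrt{\Delta_e}$ have been
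chosen on some set of points $x$. Over that set $Y_a$ has $2^m$ sheets.
On the \emph{sheet} $S\subseteq E$ we take $u_e=-\sqrt{\Delta_e}$ for
$e\in S$ and $u_e=\sqrt{\Delta_e}$ otherwise. Let $y^+_{i,e}(x)$ be the
message given by $u_e=\sqrt{\Delta_e}$. By the two formulas in
\eqref{eq:coordinates}, the opposite sign gives the message
$-F_i/y^+_{i,e}$. Hence on the sheet $S$, with $k_i=d_S(i)$,
\begin{equation}\label{eq:sheet}
 p_i=(-1)^{k_i}F_i^{\,k_i-1}\,U_{S,i}(x),\qquad
 U_{S,i}=\prod_{e\ni i,\ e\notin S}y^+_{i,e}
 \Big/\prod_{e\ni i,\ e\in S}y^+_{i,e}.
\end{equation}

\subsection{All roots approach the corners}

\begin{lemma}[Maximum principle]\label{lem:max}
For every $\varepsilon>0$ there is $\delta>0$ such that, if
$0<|p_i|<\delta$ for all $i$, then the vector $x$ of every complex root
lies within $\varepsilon$ of a corner $\mu\in\{\pm1\}^V$.
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of $i$ in $G$. Inserting the second formula for
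$y_{i,e}$ into the formula for $p_i$ in \eqref{eq:coordinates} gives
\begin{equation}\label{eq:vertex}
 (1-x_i)(1+x_i)^{d_i}=p_i\,(1+x_i)\prod_{e\ni i}(u_e-\lambda_{i,e}).
\end{equation}
Put $M=\max(2,\max_i|x_i|)$. Since $\lambda_{i,e}$ is linear and
$\Delta_e$ is quadratic in $x$, both $\lambda_{i,e}$ and $u_e$ are $O(M)$.
So the right side has modulus at most $K\delta M^{d_i+1}$, where $K$
depends only on $G$ and $a$.

If $M>2$, choose $i$ with $|x_i|=M$. The left side then has modulus at
least $(M/2)^{d_i+1}$, which is impossible for small $\delta$. Therefore
$M=2$, and $|1-x_i|\,|1+x_i|^{d_i}\le2^{d_i+1}K\delta$ at every vertex.
As $\delta\to0$, this forces each $x_i$ close to $1$ or $-1$.
\end{proof}

\subsection{The count at the corners}\label{sec:corners}

\begin{proof}[Proof of Theorem~\ref{thm:real}(i)]
At a corner $\mu$, for $e=\{i,j\}$, we have
\[
 \lambda_{i,e}(\mu)=-\mu_ia_e^{-\mu_i\mu_j},\qquad
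 \Delta_e(\mu)=a_e^{-2\mu_i\mu_j}\ne0.
\]
Near $\mu$ choose the holomorphic square root of $\Delta_e$ with value
$a_e^{-\mu_i\mu_j}$ at $\mu$. The sheets of $Y_a$ near $\mu$ are then
disjoint and smooth. Each $y^+_{i,e}$ is holomorphic at $\mu$, with value
$a_e^{\mu_j}$. This follows from the first formula in
\eqref{eq:coordinates} if $\mu_i=-1$, and from the second if $\mu_i=1$.
Thus each $U_{S,i}$ is holomorphic and nonzero at $\mu$. In the local
coordinates
\[
 f_i=F_i^{-\mu_i}=\frac{1-\mu_ix_i}{1+\mu_ix_i},
\]
which vanish at $\mu$, equation \eqref{eq:sheet} becomes
\begin{equation}\label{eq:monomial}
 p_i=(-1)^{k_i}f_i^{\,\mu_i(1-k_i)}\,U_{S,i}.
\end{equation}

If some exponent $\mu_i(1-k_i)$ is at most zero, then $|p_i|$ is bounded
below by a positive constant on the sheet $S$ near $\mu$. Such a sheet
carries no root near $\mu$ when $p$ is small.

All exponents are positive exactly when $S$ is a state and $\mu_i$ is the
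sign of $1-k_i$ for every $i$. So each state occurs at exactly one corner,
and its exponents there are the $r_i$. Choose holomorphic roots of the
units and put
\[
 w_i=f_i\,U_{S,i}^{1/r_i}.
\]
The Jacobian of $w$ with respect to $f$ at $f=0$ is diagonal and
invertible. Thus $w$ is a coordinate system on the sheet, and
\eqref{eq:monomial} turns into \eqref{eq:power}. By
Lemma~\ref{lem:quadric}, the part of this chart where all $w_i\ne0$ is an
open subset of $\cX_a$. The chart is the required extension, and its
local algebra over $p=0$ is $\C\{w\}/(w_i^{r_i}:i\in V)$, as claimed.

Now fix disjoint small neighborhoods of the corners on which all of this
holds, and let all $p_i$ be small and nonzero. By Lemma~\ref{lem:max},
every root lies over one of these neighborhoods, hence in the chart of a
state. In the chart of $S$, equations \eqref{eq:power} have
$\prod_ir_i=\wt(S)$ solutions, all with $w_i\ne0$. The differential of
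$w\mapsto p$ is invertible at each of them, so they are reduced points of
the fiber. As \eqref{eq:bp} is a square system, they are simple roots.
The charts are disjoint, so the total is $Q(G)$.
\end{proof}

\subsection{From strong fields to generic parameters}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
Let $\Omega\subseteq P$ be the set of parameters whose fiber consists of
exactly $Q(G)\ge1$ simple roots. For every $a$ with all $a_e^2\ne1$, we
have just found a nonempty Euclidean open set of $b$ with
$(a,b)\in\Omega$. A Laurent polynomial vanishing on $\Omega$ therefore
vanishes for all these $a$ and all $b$, and so is zero. Thus $\Omega$ is
Zariski dense.

The rest is the usual spreading out. Let $R$ and $A$ be the coordinate
rings of $P$ and $\cX$. The map $R\to A$ is injective because $\Omega$ is
dense. By Noether normalization over the fraction field of $R$, there is
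$0\ne g\in R$ such that $A_g$ is a finite extension of a polynomial ring
$R_g[t_1,\dots,t_\ell]$. Every fiber over $\{g\ne0\}$ maps onto $\C^\ell$.
Some of these fibers are finite, so $\ell=0$. After inverting one more
element, $A_g$ is free of finite rank over $R_g$. At a point of
$\Omega\cap\{g\neq0\}$ it specializes to the algebra $\C^{Q(G)}$. Hence
its rank is $Q(G)$ and its discriminant is nonzero. Where the
discriminant does not vanish, $\cX\to P$ is finite \'etale of degree
$Q(G)$.
\end{proof}

\section{The edge-incidence ring}\label{sec:ring}

We omit the subscript $G$ from $X$, $F$, $B$, $Z$, and $\U$ when the graph
is fixed. Put $\rho=m-n+\tau=4m-d_G$.

\subsection{Cohomology of the states}

\begin{lemma}\label{lem:states}
The dimension of $H^j(X,\Wedge^qF^\vee)$ is the sum of $\wt(S)$ over the
sets $S$ with $|S|=q$ and $v(S)=j$. It is zero unless $0\le q-j\le\rho$.
\end{lemma}

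\begin{proof}
The bundle $\Wedge^qF^\vee$ is the direct sum, over $|S|=q$, of line
bundles of multidegree $(-d_S(i))_{i\in V}$. On $\Pp^1$, the cohomology of
$\cO(-d)$ has total dimension $|d-1|$. It lies in degree zero for $d=0$
and in degree one for $d>0$. The K\"unneth formula gives the first
assertion.

A state $S$ has degree at least two at each vertex that it covers, so
$|S|\ge v(S)$. The same holds for its part $S_C$ in any component $C$. If
$S_C\ne\varnothing$, enlarge it to $E(C)$ one edge at a time, always
adding an edge at a vertex already covered. Each step adds at most one
vertex, so $0\le|S_C|-v(S_C)\le m_C-n_C$. In particular $C$ is not a tree.
Since $\rho$ is the sum of the nonnegative numbers $m_C-n_C$ over the
components that are not trees, $|S|-v(S)\le\rho$.
\end{proof}

\subsection{One exact sequence}\label{sec:koszul}

The evaluation map $B\otimes\cO_X\to F$ is surjective, and $Z$ is the
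total space of its kernel, a vector bundle of rank $3m$. Dualizing gives
an exact sequence of vector bundles
\begin{equation}\label{eq:ses}
 0\to F^\vee\to B^*\otimes\cO_X\to\eta\to0,
 \qquad\text{and}\qquad \U=\bigoplus_{k\ge0}H^0(X,\Sym^k\eta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b) and (c)]
Consider the sheaf of algebras $\cA=\Wedge B^*\otimes\Sym\eta$. Give
$\Wedge^pB^*\otimes\Sym^k\eta$ cohomological degree $-p$ and internal
degree $p+k$. The differential is the $\Sym\eta$-linear derivation that
sends an element of $B^*$ to its image in $\eta$. Then
$\Gamma(X,\cA)=\Wedge B^*\otimes\U$ is the Koszul complex of $\U$ on the
variables of $S_G$. Its homology is the algebra $\Tor^{S_G}(\U,\C)$.

Locally \eqref{eq:ses} splits, and $\cA$ is the tensor product of
$\Wedge F^\vee$ with the Koszul resolution $\Wedge\eta\otimes\Sym\eta$ of
$\cO_X$. So the inclusion $\Wedge F^\vee\subset\cA$, with zero
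differential on $\Wedge F^\vee$, is a quasi-isomorphism. In internal
degree $q$ this says that
\begin{equation}\label{eq:resolution}
 0\to\Wedge^qF^\vee\to\Wedge^qB^*\otimes\cO_X
 \to\Wedge^{q-1}B^*\otimes\eta\to\cdots\to\Sym^q\eta\to0
\end{equation}
is exact.

We claim that no $\Sym^q\eta$ has higher cohomology. This is true for
$q=0$. If it is true below $q$, then the $q$ inner terms of
\eqref{eq:resolution} are acyclic. Dimension shifting and
Lemma~\ref{lem:states} give
\[
 H^j(X,\Sym^q\eta)\cong H^{j+q}(X,\Wedge^qF^\vee)=0\qquad(j>0),
\]
which proves the claim. Thus \eqref{eq:resolution} is an acyclic
resolution of $\Wedge^qF^\vee$, and its global sections compute the
cohomology of that bundle. These global sections are the degree $q$ part
of the Koszul complex of $\U$. This proves \eqref{eq:tor}. Part (c)
follows from Lemma~\ref{lem:states} and part (a).

To compare the products, cover $X$ by the $2^n$ products of standard
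affine charts. Let $\check C$ denote the total \v Cech complex on all
tuples of indices, with its cup product. The isomorphism \eqref{eq:tor}
is the one induced by
\begin{equation}\label{eq:cech}
 \Gamma(X,\cA)\longrightarrow\check C(\cA)
 \longleftarrow\check C(\Wedge F^\vee).
\end{equation}
The first arrow is a quasi-isomorphism by the claim, and the second by
the exactness of \eqref{eq:resolution} on affine open sets. Both are maps
of differential graded algebras, so \eqref{eq:tor} preserves products.

A noncontracting map $\phi\colon G\to H$ gives
$\alpha\colon X_H\to X_G$, $\xi\mapsto(\xi_{\phi(i)})_{i}$. For each edge
$e$, the bijection on its ends identifies the $e$-summands of
$\alpha^*F_G$ and $B_G$ with the $\phi(e)$-summands of $F_H$ and $B_H$,
compatibly with evaluation. The resulting maps
$\alpha^*F_G^\vee\to F_H^\vee$ and $B_G^*\to B_H^*$ define a morphism
from the pullback of \eqref{eq:ses} for $G$ to \eqref{eq:ses} for $H$.
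These morphisms respect identities and composition. They induce
compatible maps $S_G\to S_H$ and $\U_G\to\U_H$. Since $\alpha$ carries
each chart into a chart, they also induce a map between the diagrams
\eqref{eq:cech}. On the left this is the map of Koszul complexes that
defines change of rings in Tor, and on the right it induces the natural
map on cohomology. Hence \eqref{eq:tor} is natural.
\end{proof}

\subsection{Ring properties and Hilbert series}\label{sec:consequences}

We use the graded forms of two standard facts about a nonzero finite
graded module over a polynomial ring \cite[Theorems 1.3.3 and 2.1.2]{BH}.
Its depth and projective dimension add up to the number of variables. If
its depth equals its dimension, then every homogeneous system of
parameters is a regular sequence on it.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(d) and (e)]
The module $\U$ is nonnegatively graded and $\Tor_0^{S_G}(\U,\C)$ is
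finite-dimensional. By the graded Nakayama lemma, $\U$ is finite over
$S_G$. The variety $Z$ is smooth and irreducible, and $\U$ is the
intersection of its local rings inside $\C(Z)$. So $\U$ is a normal
domain.

By \eqref{eq:tor} and Lemma~\ref{lem:states}, the projective dimension of
$\U$ is at most $\rho$. Its depth is therefore at least $4m-\rho=d_G$. To
bound the dimension, write $G=G'\sqcup T$, where $T$ is the union of the
tree components. Then $Z_G=Z_{G'}\times Z_T$ and
$\U_G=\U_{G'}\otimes_\C\U_T$, so
\[
 \dim\U_G\le\dim Z_{G'}+\dim S_T=(3m_{G'}+n_{G'})+4m_T=d_G.
\]
Here we used $m_T=n_T-\tau$. Thus depth and dimension both equal $d_G$.
A general sequence of $d_G$ linear forms cuts the support of $\U$ down to
the origin. It is a system of parameters, hence a regular sequence, and
the quotient is Artinian. Moreover, $\U$ is then a finite free module over
the polynomial ring in these forms, so it is Cohen--Macaulay at every
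prime.

Induction gives $g_d(2\mathrm i)=\mathrm i^d(1-d)$. With part (c), this
yields
\[
 \theta_G(t,2\mathrm i)=\sum_S(-1)^{|S|-v(S)}\wt(S)\,t^{|S|}
 =\sum_{p,q}(-1)^p\beta_{p,q}t^q=(1-t)^{4m}\Hilb_{\U}(t).
\]
The regular sequence multiplies the Hilbert series by $(1-t)^{d_G}$,
which gives $\omega_G(t)/(1-t)^\tau$. Finally, $\omega$ is multiplicative
over components. A tree has only the empty state, so it contributes the
factor $1-t$.
\end{proof}

\section{Real roots and their minimum number}\label{sec:real}

Fix real couplings $J_e\ne0$, so that $a_e>0$ and $a_e\ne1$.

\subsection{A root for every Eulerian set}

\begin{proposition}\label{prop:existence}
For every $h\in\R^V$ and every Eulerian $S$, there is a real root whose
messages are negative on the edges of $S$ and positive elsewhere.
\end{proposition}

\begin{proof}
On the cube $x\in(-1,1)^V$ we have $\Delta_e>\lambda_{i,e}^2$. Take the
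positive square roots. Then $F_i>0$ and $y^+_{i,e}>0$, so the messages on
the sheet $S$ have the required signs. By Lemma~\ref{lem:quadric}, the
messages $y^+$ satisfy \eqref{eq:bp} with positive $X_{i,e}$. Each
$y^+_{i,e}$ therefore lies between $a_e$ and $1/a_e$, and $\log U_{S,i}$
is bounded on the cube.

Put $x_i=\tanh z_i$, so that $F_i=e^{2z_i}$. As $k_i$ is even,
\eqref{eq:sheet} with $p_i=e^{-2h_i}$ is equivalent to
\[
 z_i=\frac{h_i+\frac12\log U_{S,i}(\tanh z)}{1-k_i}\qquad(i\in V).
\]
The right side is a bounded continuous map $\R^V\to\R^V$. It sends a large
closed ball into itself, so it has a fixed point by Brouwer's theorem.
\end{proof}

\subsection{No further real roots at strong field}

\begin{proof}[Proof of Theorem~\ref{thm:real}(ii)]
Proposition~\ref{prop:existence} is the first assertion, and it gives
$R_G(J,h)\ge2^\nu$ for all $h$.

For signs $\epsilon\in\{\pm1\}^V$, replace $(a_e,x_i,u_e)$ by
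$(a_e^{\epsilon_i\epsilon_j},\epsilon_ix_i,u_e)$. This multiplies
$\lambda_{i,e}$ by $\epsilon_i$ and fixes $\Delta_e$. By
\eqref{eq:coordinates}, it raises $y_{i,e}$ and $p_i$ to the power
$\epsilon_i$. It is an isomorphism of BP families that preserves real
roots and their signs. So it suffices to treat the orthant in which all
$h_i$ are large and positive.

There part (i) gives $Q(G)$ simple roots, each in the chart of a state.
Since $a_e>0$, the functions $U_{S,i}$ of Section~\ref{sec:corners} are
positive at real points near the corner, and we choose their positive
$r_i$th roots. A real root has real $x$, hence real $w$, and
$w_i^{r_i}=(-1)^{k_i}p_i$ with $p_i>0$. If some $k_i$ is odd, then $r_i$
is even and there is no real solution. If all $k_i$ are even, then all
$r_i$ are odd and there is exactly one real solution $w$. So there are at
most $2^\nu$ real roots. They must be the $2^\nu$ roots of
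Proposition~\ref{prop:existence}, and only the one for $S=\varnothing$ is
positive.
\end{proof}

\section*{Discussion}

The vertex weight $|d_S(i)-1|$ is the absolute value of the exponent of
$F_i$ in \eqref{eq:sheet}. The sign of that exponent selects the corner at
which the roots of $S$ accumulate. When the exponent vanishes, the field
at $i$ stays bounded near every corner, which explains why sets with a
leaf contribute nothing.

The paper \cite{W} contains further results outside its two main
theorems, among them the irreducibility of $\cX$ and the fact that every
real root has Eulerian signs. We have neither used nor reproved them. As
in \cite{W}, the degree and the total Betti number are shown to agree by
computing both as $Q(G)$. We do not know a direct correspondence between
roots and syzygies.

\section*{Declarations}

This paper was written by a large language model. Its arguments have not
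been checked in a proof assistant.

\end{document}
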